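\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\uE}{\overline E}
\newcommand{\uF}{\overline F}
\newcommand{\uT}{\overline T{}}
\newcommand{\acs}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of convergence of imprecise Markov chains to extremal
invariant distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v{S}kulj proved that the distributions of a finite imprecise Markov chain
converge whenever the upper probability of each \emph{minimal permanent class}
tends to $0$ or $1$, and that these zero--one values determine the limit. We
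give a short, self-contained proof, based on one convergent subsequence and the
pigeonhole principle. It uses no regularity or periodicity argument and no
earlier convergence theorem. It also expresses the limit by a max--min formula
over the minimal permanent classes.

\medskip\noindent
{\bfseries Math.\ subj.\ class.\ (2020)} 60J10, 47H07
\end{abstract}

\section{Introduction}

In an \emph{imprecise Markov chain} the initial distribution and the transition
probabilities are only known to lie in given convex sets. Such chains were
studied as Markov set-chains by Hartfiel \cite{hartfiel}, and within the theory
of imprecise probabilities \cite{walley} by \v{S}kulj \cite{skulj09} and by
de Cooman, Hermans and Quaeghebeur \cite{dhq}. The last of these papers shows
that a regularly absorbing chain has a limit distribution which does not depend
on the initial one. Hermans and de Cooman \cite{hermans} characterised the
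chains with this property.

For general chains the basic result is due to \v{S}kulj \cite{skulj13}. He
introduced minimal permanent classes, the smallest sets to which the chain can
return with upper probability one after a fixed number of steps. He then showed
that the distributions converge if the upper probability of each such class
tends to $0$ or $1$, and classified the limits (Theorems~2 and~3 of the arXiv
text, to which all our references apply). His proof develops a calculus of
zero--one set functions and shows that a power of the chain, suitably
restricted, is regular on each minimal permanent class. It then applies the
theorem of \cite{dhq} to these restricted chains, and identifies the resulting
limit by means of a mixture inequality. We know of no other proof. Later work
addresses different questions, such as convergence from every initial state
\cite{debock} and stationary distributions of irreducible chains
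\cite{sangalli}.

The present proof needs none of those steps. The upper expectation of a function
$f$ at time $n$ is at most the maximum of its $n$-th iterate over the accessible
states, and these maxima decrease to a number $c$. Lemma~\ref{lem-key} finds a
minimal permanent class on the whole of which some iterates of $f$ are
arbitrarily close to $c$. The upper probability of that class tends to one, so
the upper expectation of $f$ tends to $c$. This gives
Theorem~\ref{thm-main}, from which both of \v{S}kulj's theorems follow. Two
clauses of his statements are false if read literally. We prove their correct
forms, and Example~\ref{ex-wording} shows that the changes are necessary.

Several ingredients are borrowed. The upper bound just described and
Lemma~\ref{lem-reach} are essentially in \cite{skulj13}, where the pigeonhole
principle is also applied to sequences of sets. That a quantity which decreases
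along an orbit is constant on the limit points is the idea of LaSalle's
invariance principle \cite{lasalle}. The closest antecedent of
Lemma~\ref{lem-key} is an observation of Akian, Gaubert and Hochart
\cite[Lemma~4.1]{agh}: the set of maximisers of a fixed point can be preserved
with upper probability one. One could pass from orbits to fixed points of a
power of the operator by the periodicity theorem of Nussbaum and Sine
\cite{nussbaum,sine}, which is used in \cite{akian,debock}. What we add is that
no periodic point is needed. It is enough that the \emph{set of maximisers}
repeats, and on a finite state space it must.

Section~\ref{s-imc} fixes the notation, and Section~\ref{s-acc} contains the two
lemmas. The main theorem is proved in Section~\ref{s-conv}, which ends with
examples.

\section{Imprecise Markov chains}\label{s-imc}

Let $\X$ be a non-empty finite set of \emph{states}. A \emph{gamble} is a map
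$f\colon\X\to\mathbb R$, and $1_A$ is the indicator of $A\subseteq\X$. An
\emph{imprecise expectation functional (IEF)} is a non-empty closed convex set
$E$ of expectation functionals on $\X$. Its \emph{upper expectation} and
\emph{support} are
\[
 \uE(f)=\max_{P\in E}P(f),\qquad \supp(E)=\{x\colon \uE(1_{\{x\}})>0\}.
\]
The upper expectations of IEFs are exactly the subadditive, non-negatively
homogeneous functionals with $\min f\le\uE(f)\le\max f$, and $\uE$ determines
$E$ \cite{walley}. This standard fact serves only to translate between sets and
functionals. Convergence of IEFs means convergence of their upper expectations
at every gamble.

An \emph{imprecise transition operator} $T$ assigns an IEF $T(\cdot|x)$ to each
state $x$, and we put $\uT f(x)=\max_{P\in T(\cdot|x)}P(f)$. One such operator
is fixed throughout. If the initial distribution is $E$, the distribution at
time $n$ is the IEF $ET^n$ with upper expectation $f\mapsto\uE(\uT^nf)$. We call
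$E$ \emph{$T$-invariant} if $ET=E$.

Directly from the definitions, each of the maps $\Phi=\uE$ and $\Phi=\uT^n$
satisfies
\begin{equation}\label{eq-basic}
 f\le g\ \Rightarrow\ \Phi(f)\le\Phi(g),\qquad
 \Phi(\lambda f+\mu)=\lambda\Phi(f)+\mu\quad(\lambda\ge0,\ \mu\in\mathbb R).
\end{equation}
Hence $\min f\le\Phi(f)\le\max f$, and $\Phi$ is $1$-Lipschitz in the maximum
norm. We use these properties without further comment.

\section{Accessibility relations and permanent classes}\label{s-acc}

The definitions in this section follow \cite{dhq,skulj13}.

\subsection{Weak accessibility and absorbing sets}

Write $x\acs y$ if $\uT^n1_{\{y\}}(x)>0$ for some $n\ge0$. This relation is
reflexive. It is also transitive, because \eqref{eq-basic} gives
$\uT^{m+n}1_{\{z\}}(x)\ge\uT^m1_{\{y\}}(x)\,\uT^n1_{\{z\}}(y)$.

\begin{definition}
A set $S\subseteq\X$ is \emph{absorbing} if $x\in S$ and $x\acs y$ imply
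$y\in S$. For an IEF $E$ we put
$S_E=\{y\colon x\acs y\text{ for some }x\in\supp(E)\}$.
\end{definition}

If $S$ is absorbing and $x\in S$, then every member of $T(\cdot|x)$ is
concentrated on $S$. Thus $T$ restricts to an imprecise transition operator on
$S$, and the values of $\uT^nf$ on $S$ depend only on the values of $f$ on $S$.
The set $S_E$ is the smallest absorbing set containing $\supp(E)$. Every member
of $E$ is concentrated on it, so
\begin{equation}\label{eq-upper}
 \uE(g)\le\max_{S_E}g\qquad\text{for every gamble }g.
\end{equation}

\subsection{Strong accessibility and minimal permanent classes}

For sets of states write $A\to B$ if there is an $r\ge1$ such that
$\uT^r1_B=1$ on $A$, or equivalently $\uT^r1_B\ge1_A$.

\begin{definition}
A \emph{minimal permanent class} is a set which is minimal under inclusion among
the non-empty sets $B$ with $B\to B$. The family of minimal permanent classes
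contained in $S_E$ is denoted by $\cB_E$.
\end{definition}

In \cite{skulj13} such a set is also required to be \emph{permanent}, that is,
strongly accessible from some set in arbitrarily many steps. This is automatic,
since $\uT^r1_B\ge1_B$ implies $\uT^{kr}1_B\ge1_B$ for all $k$.

\begin{lemma}\label{lem-reach}
Let $E$ be an IEF and $B$ a minimal permanent class.
\begin{enumerate}[(i)]
\item If $B\in\cB_E$, then $\uE(\uT^n1_B)$ does not tend to $0$.
\item If $B\notin\cB_E$, then $\uE(\uT^n1_B)=0$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r\ge1$ with $\uT^r1_B\ge1_B$.

(i) There are $x\in\supp(E)$ and $m\ge0$ with $a=\uT^m1_B(x)>0$. For every
$k\ge0$ we have $\uT^{m+kr}1_B\ge\uT^m1_B\ge a1_{\{x\}}$, and therefore
$\uE(\uT^{m+kr}1_B)\ge a\uE(1_{\{x\}})>0$.

(ii) Put $C=B\cap S_E$, a proper subset of $B$. Since $1_C=1_B$ on the absorbing
set $S_E$, we have $\uT^r1_C=\uT^r1_B=1$ on $C$. By minimality $C$ is empty. So
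$1_B$, and with it every $\uT^n1_B$, vanishes on $S_E$. Now apply
\eqref{eq-upper}.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem-key}
Let $S$ be a non-empty absorbing set and $f$ a gamble. Then the limit
$c=\lim_{n\to\infty}\max_S\uT^nf$ exists, and there is a minimal permanent class
$B\subseteq S$ such that
\[
 \sup_{m\ge0}\,\min_B\uT^mf\ge c.
\]
\end{lemma}

\begin{proof}
Restricting $T$ to $S$ does not change the relation $\to$ between subsets of
$S$, so we may assume that $S=\X$. The gambles $\uT^nf$ are uniformly bounded
and their maxima are non-increasing. Hence $c$ exists, and some subsequence
$\uT^{n_k}f$ converges to a gamble $g$. By continuity, $\uT^{n_k+j}f$ converges
to $\uT^jg$, so $\max\uT^jg=c$ for every $j\ge0$.

The non-empty sets $A_j=\{x\colon\uT^jg(x)=c\}$ cannot all be different, say
$A_i=A_{i+r}=A$ with $r\ge1$. As $\uT^ig<c$ outside $A$, there is a $\delta>0$
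with
\[
 \uT^ig\le c-\delta+\delta1_A.
\]
Applying $\uT^r$ and evaluating at any $x\in A$ gives
\[
 c=\uT^{i+r}g(x)\le c-\delta+\delta\,\uT^r1_A(x),
\]
whence $\uT^r1_A(x)=1$. Thus $A\to A$, and by finiteness $A$ contains a minimal
permanent class $B$. On $B$ the gambles $\uT^{n_k+i}f$ converge to $\uT^ig=c$.
\end{proof}

\section{Unique convergence to extremal invariant IEFs}\label{s-conv}

\subsection{Convergence and uniqueness}

\begin{theorem}\label{thm-main}
Let $E$ be an IEF such that
\begin{equation}\label{eq-hyp}
 \lim_{n\to\infty}\uE(\uT^n1_B)\ \text{ exists and belongs to }\{0,1\}
\end{equation}
for every minimal permanent class $B$. Then the following hold.
\begin{enumerate}[(i)]
\item For every gamble $f$ the limit
$\uE_\infty(f)=\lim_{n\to\infty}\uE(\uT^nf)$ exists, and
\begin{equation}\label{eq-formula}
 \uE_\infty(f)=\lim_{n\to\infty}\max_{S_E}\uT^nf
 =\max_{B\in\cB_E}\,\sup_{m\ge0}\,\min_B\uT^mf.
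\end{equation}
\item $\uE_\infty$ is the upper expectation of a $T$-invariant IEF $E_\infty$.
For a minimal permanent class $B$, the value $\uE_\infty(1_B)$ is $1$ if
$B\in\cB_E$ and $0$ otherwise.
\item If $F$ also satisfies \eqref{eq-hyp}, then $F_\infty=E_\infty$ if and only
if $\cB_F=\cB_E$.
\item $E_\infty$ is the only $T$-invariant IEF with the values listed in (ii).
It is also the only $T$-invariant IEF supported in $S_E$ that gives upper
probability $1$ to every $B\in\cB_E$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-reach}, the limit in \eqref{eq-hyp} is $1$ for $B\in\cB_E$ and
$0$ for all other minimal permanent classes.

(i) After adding a constant we may assume that $f\ge0$. Let
$c=\lim_n\max_{S_E}\uT^nf$. For $B\in\cB_E$ and $m\ge0$ we have
$\uT^mf\ge(\min_B\uT^mf)1_B$. Together with \eqref{eq-upper} this gives, for
$n\ge m$,
\[
 \Big(\min_B\uT^mf\Big)\,\uE(\uT^{n-m}1_B)\ \le\ \uE(\uT^nf)\ \le\
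 \max_{S_E}\uT^nf.
\]
Letting $n\to\infty$, and then taking the supremum over $m$ and $B$, we get
\[
 \max_{B\in\cB_E}\sup_{m\ge0}\min_B\uT^mf
 \le\liminf_{n\to\infty}\uE(\uT^nf)
 \le\limsup_{n\to\infty}\uE(\uT^nf)\le c.
\]
By Lemma~\ref{lem-key}, $\cB_E$ is non-empty and the first term is at least $c$.
So all four terms are equal.

(ii) The properties that characterise upper expectations pass to limits, and
$\uE_\infty(\uT f)=\lim_n\uE(\uT^{n+1}f)=\uE_\infty(f)$. The values on minimal
permanent classes were found above.

(iii) The family $\cB_E$ determines $E_\infty$ by \eqref{eq-formula}, and
$E_\infty$ determines $\cB_E$ by (ii).

(iv) A $T$-invariant $F$ with the values listed in (ii) satisfies
\eqref{eq-hyp}, and $F_\infty=F$. Then $\cB_F=\cB_E$ by (ii), and $F=E_\infty$
by (iii). For the second claim, $E_\infty$ is supported in $S_E$ by
\eqref{eq-formula}. Conversely, $\supp(F)\subseteq S_E$ implies
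$\cB_F\subseteq\cB_E$, so by Lemma~\ref{lem-reach}(ii) the value $\uF(1_B)$ is
$0$ for every minimal permanent class $B\notin\cB_E$. The first claim now
applies.
\end{proof}

Parts (i), (ii) and (iv) give Theorem~3 of \cite{skulj13}. Its Theorem~2, which
there is a step towards Theorem~3, becomes a special case. To state it, call $E$
\emph{extremal} if $\uE(1_B)\in\{0,1\}$ for all minimal permanent classes $B$.
Put $\psi_E(A)=1$ if $\uE(1_A)=1$, and $\psi_E(A)=0$ otherwise.

\begin{corollary}\label{cor-extremal}
Suppose that $ET^n$ is extremal for every $n\ge0$ and that $\psi_{ET^n}(B)$
converges for every minimal permanent class $B$. Then $ET^n$ converges. If $F$
satisfies the same assumptions, the two limits agree if and only if $S_E$ and
$S_F$ contain the same minimal permanent classes. In particular, they agree if
$S_E=S_F$.
\end{corollary}

\begin{proof}
Extremality gives $\uE(\uT^n1_B)=\psi_{ET^n}(B)$, so \eqref{eq-hyp} holds.
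\end{proof}

\subsection{Examples}

The first example accounts for the two places where our statements differ from
those of \cite{skulj13}.

\begin{example}\label{ex-wording}
Let $\X=\{1,2\}$, let $E$ be the point mass at $1$, and let $F$ be the IEF of
all expectation functionals on $\X$.

Theorem~2 of \cite{skulj13} asserts that the limits agree \emph{only if}
$S_E=S_F$. Take $\uT f(1)=\uT f(2)=f(1)$. The only minimal permanent class is
$\{1\}$, and it has upper probability $1$ at all times under both $E$ and $F$.
Both limits equal $E$, although $S_E=\{1\}$ and $S_F=\X$. The condition must
therefore be $\cB_E=\cB_F$.

Theorem~3 of \cite{skulj13} describes $E_\infty$ as the unique invariant IEF
with upper probability $1$ on all members of $\cB_E$. Take $\uT f=f$. Then
$\cB_E=\{\{1\}\}$, and both $E$ and $F$ fit this description. Uniqueness must
therefore be understood among IEFs supported in $S_E$, as the proof in
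\cite{skulj13} indicates and as Theorem~\ref{thm-main}(iv) states.
\end{example}

The second example shows that the existence of the limits in \eqref{eq-hyp} is
not enough by itself.

\begin{example}
Let the chain move deterministically along the cycle
$1\mapsto2\mapsto3\mapsto1$, so that the minimal permanent classes are the
singletons. Let $E$ be the segment joining the distributions
$(\frac12,\frac12,0)$ and $(0,\frac12,\frac12)$. Every singleton has upper
probability $\frac12$ at all times. However, $\uE(1_{\{1,2\}})=1$ and
$\uE(1_{\{1,3\}})=\frac12$, so $\uE(\uT^n1_{\{1,2\}})$ takes each of the values
$1$ and $\frac12$ infinitely often.
\end{example}

\section{Conclusions}

Convergence to extremal invariant distributions rests on one fact: the limiting
maximum of the iterates of a gamble is approached simultaneously at all states
of some minimal permanent class. The behaviour of the chain inside these
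classes, and the ways in which they overlap or lead to one another, never have
to be examined. The classification of the limits is then read off from formula
\eqref{eq-formula}. Since the proof uses compactness, it gives no rate of
convergence.

\end{document}
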